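# Ergodic BSDEs under weak dissipativity: degenerate noise and drivers of arbitrary growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche, Hu and Tessitore solved ergodic BSDEs in Hilbert space under weak dissipativity, assuming an invertible noise coefficient and a driver that is globally Lipschitz in $z$. We replace invertibility by a stabilizability condition, which allows finite-rank noise, and we allow arbitrary growth in $z$. No convexity or smallness of the driver is required. We obtain a unique Markovian solution, and it is globally Lipschitz. Finite-horizon solutions converge to it at a polynomial rate, and at an exponential rate if the noise is nondegenerate or the driver is smooth in $z$. An example shows that no superpolynomial rate holds in general.

## 1. Introduction

Let $H,\Xi$ be real separable Hilbert spaces and let $W$ be a cylindrical Wiener process on $\Xi$. Let $X^x$ be the mild solution of
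$$dX_t=(AX_t+F(X_t))\,dt+G\,dW_t,\qquad X_0=x. \tag{1}$$
The ergodic BSDE, with unknowns $(Y,Z,\lambda)$, is
$$Y_t=Y_T+\int_t^T(\psi(X^x_s,Z_s)-\lambda)\,ds-\int_t^T\langle Z_s,dW_s\rangle,\qquad 0\le t\le T<\infty. \tag{2}$$
Its finite-horizon counterpart is
$$Y_t=\phi(X_T^x)+\int_t^T\psi(X^x_s,Z_s)\,ds-\int_t^T\langle Z_s,dW_s\rangle,\qquad S_T\phi(x):=Y_0. \tag{3}$$

### Previous results

*Weak dissipativity with nondegenerate noise.* Debussche, Hu and Tessitore [5] solve (2) when $A$ is strictly dissipative, $F$ is bounded, Lipschitz and Gâteaux differentiable, $G$ is invertible, $\psi(\cdot,0)$ is bounded and $\psi$ is globally Lipschitz in $z$. They obtain $Y=v(X)$ with $|\nabla v(x)|\le c(1+|x|^2)$, and stress that invertibility is essential to their gradient estimate. With invertible noise and Lipschitz drivers, Hu, Madec and Richou [13] prove exponential convergence of $S_T\phi-\lambda T$. Hu and Lemonnier [12] treat nondegenerate multiplicative noise in $\mathbb R^d$.

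For Hamilton–Jacobi equations in $\mathbb R^d$, Lipschitz estimates are due to Chasseigne, Ley and Nguyen [2] and, for controlled nondegenerate diffusions, to Conforti [3]. Zhao and Zhao [17] prove a Harris theorem for sublinear semigroups and apply it to locally uniformly elliptic diffusions.

*Degenerate noise.* Fuhrman, Hu and Tessitore [7] assume that $A+F$ is strictly dissipative and that $\psi$ is Lipschitz. Guatteri and Tessitore [9] allow multiplicative noise. They require a concave Lipschitz driver, and exponential contraction in mean of trajectories driven by the same noise.

*Superlinear drivers.* Liang and Zariphopoulou [16] treat quadratic growth, and Jackson and Liang [15] treat arbitrary growth. Both work in $\mathbb R^d$ under strict dissipativity. The authors of [15] note that they do not handle the weakly dissipative case.

### What is new

To my knowledge, the following results are new.

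1. Existence, uniqueness and large-time asymptotics in Hilbert space when the dynamics is **both weakly dissipative and degenerate**.
2. The same results for **nonconvex drivers of arbitrary growth** in $z$. In infinite dimensions this is new even for invertible $G$, where the driver may be merely measurable in $x$.
3. A **polynomial convergence rate**, with an example showing that it cannot be replaced by any superpolynomial rate. In particular, the exponential rate of [13] can fail for degenerate noise.

Throughout, the noise is additive, $F$ is Lipschitz, and the data grow at most linearly in $x$. Extensions in other directions, such as multiplicative noise or the monotone drivers of [15], are not covered.

The proofs use ideas from generalized couplings [1, 11] and the weighted oscillation seminorm of [10]. They also use the device of giving two coupled processes the same drift, as in [3], which is a probabilistic form of the Ishii–Lions method [14].

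## 2. Statements

We always assume (A), (D), (P1) and (P2) below.

**(A)** $A$ generates an exponentially stable $C_0$-semigroup, $F:H\to H$ is Lipschitz, $G\in L(\Xi,H)$, and $\int_0^1t^{-\gamma_0}\|e^{tA}G\|_{HS}^2dt<\infty$ for some $\gamma_0>0$.

**(D)** (Weak dissipativity.) There are $k>0$ and $c_0\ge0$ such that
$$\langle A\rho+F(x+\rho)-F(x),\rho\rangle\le-k|\rho|^2+c_0|\rho|,\qquad x\in H,\ \rho\in D(A).$$

**(P1)** $\psi:H\times\Xi\to\mathbb R$ is Borel. For each $R$ there is $\ell(R)<\infty$ such that $|\psi(x,z)-\psi(x,z')|\le\ell(R)|z-z'|$ for all $x$ and all $|z|,|z'|\le R$.

**(P2)** $|\psi(x,z)-\psi(y,z)|\le L(1+|x-y|+|z|)$.

For degenerate noise we use three further conditions.

**(P3)** $|\psi(x,z)-\psi(y,z)|\le L(1+|z|)|x-y|$.

**(S)** (Stabilizability.) There are a Lipschitz map $K:H\to\Xi$ and an equivalent inner product $\langle\cdot,\cdot\rangle_*$ such that $\tilde F=F-GK$ satisfies, after decreasing $k$ if necessary,
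$$\langle A\rho+\tilde F(x+\rho)-\tilde F(x),\rho\rangle_*\le-k|\rho|_*^2,\qquad x\in H,\ \rho\in D(A).$$

**(C)** There is $C_G>0$ such that, for each unit vector $\xi\in\Xi$, there are Borel functions $\xi_t\in\Xi$ and $g_t\in H$ on $[0,1]$, bounded by $C_G$, with
$$G\xi_t=e^{tA}G\xi+\int_0^te^{(t-s)A}g_s\,ds.$$

Condition (C) holds if $G(\Xi)\subset D(A)$: take $\xi_t=\xi$ and $g_t=-AG\xi$. So it is automatic in finite dimensions. It also holds if $\Xi=H$ and $G$ commutes with $e^{tA}$.

Suppose $G$ is onto, with bounded right inverse $G^{-1}$. Then (C) holds with $\xi_t=G^{-1}e^{tA}G\xi$ and $g_t=0$. Condition (S) holds with $K=2\operatorname{Lip}(F)G^{-1}$, because scaling in (D) gives $\langle A\rho,\rho\rangle\le(\operatorname{Lip}F-k)|\rho|^2$.

A typical driver satisfying (P1)–(P3) is $f(x)+\langle b(x),z\rangle+g(z)$. Here $f$ is Lipschitz, $b$ is bounded and Lipschitz, and $g$ is any function that is Lipschitz on balls.

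**Theorem 1.** *Assume (A), (D), (P1), (P2) and one of the following:*

- *(I) $G$ is onto;*
- *(II) (S) and (P3) hold, and $\sup_R\ell(R)<\infty$;*
- *(III) (S), (P3) and (C) hold.*

*Then there is a constant $C_*$, independent of $\ell(\cdot)$ in cases (I) and (III), with the following properties.*

**(a) Finite horizon.** *For Lipschitz $\phi$, equation (3) has a unique solution with $Z$ bounded, and*
$$\sup_{T\ge0}\operatorname{Lip}(S_T\phi)\le C_*(1+\operatorname{Lip}\phi).$$

**(b) Existence.** *There are $\lambda\in\mathbb R$, a $C_*$-Lipschitz function $v$ with $v(0)=0$, and a Borel map $\zeta:H\to\Xi$ with $|\zeta|\le\|G\|C_*$, such that $(v(X^x),\zeta(X^x),\lambda)$ solves (2) for every $x$.*

**(c) Uniqueness.** *Let $\tilde v$ be continuous with polynomial growth, and suppose that $(\tilde v(X^x),\tilde Z^x,\tilde\lambda)$ solves (2) for every $x$. If $\ell$ is unbounded, suppose also that each $\tilde Z^x$ is bounded. Then $\tilde\lambda=\lambda$, $\tilde v-v$ is constant, and $\tilde Z^x=\zeta(X^x)$ a.e.*

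**(d) Convergence.** *For Lipschitz $\phi$ there are $c_\phi\in\mathbb R$ and $C,a>0$ such that*
$$|S_T\phi(x)-\lambda T-v(x)-c_\phi|\le C(1+|x|)\,\mathcal R(T),\qquad \mathcal R(T)=(1+T)^{-a}.$$
*The constants $C,a$ depend on $\phi$ only through $\operatorname{Lip}\phi$. One can take $\mathcal R(T)=e^{-aT}$ in case (I). One can also do so in cases (II) and (III) under the condition*

**(H)** *$\nabla_z\psi$ exists and, for some $\gamma\in(0,1]$, is $\gamma$-Hölder on each set $H\times\{|z|\le R\}$.*

The hypotheses of [5] fall under case (I). By (c), the function constructed there is our $v$, so its gradient is in fact bounded.

**Theorem 2 (sharpness).**

**(a)** *Let $\mathcal R>0$ satisfy $T^b\mathcal R(T)\to0$ for every $b$. There is an instance of case (II), with $F=0$ and with $\psi,\phi$ bounded and Lipschitz, such that*
$$\limsup_{T\to\infty}\ \mathcal R(T)^{-1}\sup_{|x|\le1}|S_T\phi(x)-\lambda T-v(x)-c_\phi|=\infty.$$

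**(b)** *For any $q>1$, Theorem 1(b) becomes false if $|z|$ is replaced by $|z|^q$ in (P2) and (P3), even for $H=\Xi=\mathbb R$ and $G=1$.*

Until Section 8 we work under the hypotheses of Theorem 1. In particular, (S) holds. The letter $C$ denotes constants that may change from line to line.

## 3. Forward estimates

For a cylindrical Wiener process $B$, put $B_A(t)=\int_0^te^{(t-s)A}G\,dB_s$. By (A), this is a continuous centered Gaussian process whose moments are bounded uniformly in $t$ [4, Chapter 5].

Let $\omega$ be a continuous path and $f$ a locally bounded measurable path. If $\eta$ is a mild solution of $\eta'=A\eta+F(\omega+\eta)-F(\omega)+f$, then
$$|\eta_t|\le e^{-kt}|\eta_0|+\int_0^te^{-k(t-s)}(c_0+|f_s|)\,ds. \tag{4}$$
For strong solutions this follows from (D). In general, $n(n-A)^{-1}\eta$ is a strong solution of the same equation with a forcing term that converges boundedly and pointwise to $f$, and we let $n\to\infty$.

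By (S), estimate (4) also holds with $(F,|\cdot|,c_0)$ replaced by $(\tilde F,|\cdot|_*,0)$. Hence the flow of $x'=Ax+\tilde F(x)$ consists of commuting strict contractions, and it has a fixed point $x_*$. Put $V(x)=|x-x_*|$.

**Lemma 3.** *Let $\omega$ be continuous and adapted, let $\alpha$ be progressive with $|\alpha|\le\bar\alpha$, and let $\sigma\in\{1,\sqrt2\}$. Suppose that $\rho_0$ is deterministic and*
$$d\rho=(A\rho+F(\omega+\rho)-F(\omega)+G\alpha)\,dt+\sigma G\,dB.$$
*Let $\tau_\delta=\inf\{t:|\rho_t|\le\delta\}$. Then, for $q\ge1$ and $\delta\in(0,1]$,*
$$E[|\rho_{s+t}|^q\mid\mathcal F_s]^{1/q}\le e^{-kt}|\rho_s|+C_q, \tag{5}$$
$$E\int_0^{\tau_\delta}(1+|\rho_t|)\,dt\le C(\delta)(1+|\rho_0|). \tag{6}$$
*The constants do not depend on $\omega$, and depend on $\alpha$ only through $\bar\alpha$.*

*Proof.* Apply (4) to $\eta=\rho-\sigma B_A$, for which $|f|\le\|G\|\bar\alpha+C|B_A|$. Restarting at time $s$ gives (5).

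For (6), put $\theta=e^{-k}$ and $\kappa=(1-\theta)/2$. Choose $R$ such that $\theta r+C_1\le r-\kappa(1+r)$ for $r>R$. We claim that there are $T_0\ge1$ and $p>0$ such that
$$P(|\rho_{s+T_0}|\le\delta\mid\mathcal F_s)\ge p\quad\text{on }\{|\rho_s|\le R\}. \tag{7}$$
We give the argument for $s=0$; the conditional version is identical.

Choose $c\ge1$ with $c^{-1}|\cdot|\le|\cdot|_*\le c|\cdot|$, and choose $T_0\ge1$ with $c^2Re^{-kT_0}\le\delta/2$. Let $\tau'$ be the first time that $|\rho|$ reaches $c^2R+2$. Define
$$\tilde B_t=B_t+\sigma^{-1}\int_0^{t\wedge T_0}\big(\alpha_s+(K(\omega_s+\rho_s)-K(\omega_s))1_{s\le\tau'}\big)ds.$$
The integrand is bounded by a fixed constant. So $\tilde B$ is a Wiener process under a measure $\tilde P$ with $E(d\tilde P/dP)^2\le e^{CT_0}$.

Up to time $\tau'\wedge T_0$ we have $d\rho=(A\rho+\tilde F(\omega+\rho)-\tilde F(\omega))dt+\sigma G\,d\tilde B$. The starred form of (4) gives, on that interval,
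$$|\rho_t|\le c^2Re^{-kt}+C'\sup_{s\le T_0}|\tilde B_A(s)|.$$
Let $\mathcal E$ be the event that the last term is at most $\delta/2$. On $\mathcal E$ we have $\tau'>T_0$ and $|\rho_{T_0}|\le\delta$. A centered Gaussian measure on a separable Banach space charges every ball about $0$, so $\tilde P(\mathcal E)$ is a fixed positive number. By Cauchy–Schwarz, $P(\mathcal E)\ge e^{-CT_0}\tilde P(\mathcal E)^2$. This proves (7).

Now put $r_j=|\rho_{jT_0}|$, $\nu=\min\{j:r_j\le\delta\}$ and
$$U_j=\big((C_1+\kappa)/p+r_j\big)1_{\nu>j}.$$
Using (5) when $r_j>R$, and both (5) and (7) when $r_j\le R$, we get
$$E[U_{j+1}\mid\mathcal F_{jT_0}]\le U_j-\kappa(1+r_j)1_{\nu>j}.$$
Thus $\kappa\sum_jE[(1+r_j)1_{\nu>j}]\le U_0$. Since $\tau_\delta\le\nu T_0$, applying (5) on each interval $[jT_0,(j+1)T_0]$ gives (6). ∎

Suppose that $\beta$ is bounded and $W-\int\beta\,dt$ is a Wiener process under $Q$. Then Lemma 3 applies under $Q$ to $\rho=X^x-x_*$, with $\omega=x_*$ and $\alpha=K(x_*)+\beta$. In particular,
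$$\big(E^QV(X_t^x)^q\big)^{1/q}\le e^{-kt}V(x)+C(q,\sup|\beta|). \tag{8}$$
All changes of measure below are made on a finite interval, with zero drift afterwards.

**The feedback coupling.** Given $x,y$, let $X=X^x$, and let $X'$ solve (1) from $y$ with $W$ replaced by
$$W'=W+\int_0^\cdot h_t\,dt,\qquad h_t=K(X_t)-K(X_t').$$
This is a Lipschitz equation for $X'$. The difference $\rho=X-X'$ solves $\rho'=A\rho+\tilde F(X)-\tilde F(X')$. Therefore
$$|X_t-X_t'|+|h_t|\le Ce^{-kt}|x-y|. \tag{9}$$
On each finite interval, $W'$ is a Wiener process under an equivalent measure.

## 4. Preliminaries on BSDEs

We use the following standard facts [6, 8]. They concern Borel drivers that are globally Lipschitz in $z$, with data of linear growth in $x$.

- Equation (3) has a unique square-integrable solution. It is an adapted functional of the driving Wiener process, so it can be constructed over any Wiener process.
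- For two BSDEs with terminal values $\xi,\tilde\xi$ and drivers $g,\tilde g$ that are $\ell$-Lipschitz in $z$,
$$|Y_0-\tilde Y_0|^2\le C_{T,\ell}\,E\Big[|\xi-\tilde\xi|^2+\int_0^T|g-\tilde g|^2(t,Z_t)\,dt\Big]. \tag{10}$$
- The Markov property holds. Given $\mathcal F_t$, the solution after time $t$ is the solution with initial point $X_t$ and horizon $T-t$. Thus $Y_t=S_{T-t}\phi(X_t)$ and $S_{t+s}=S_tS_s$. (Measurability in $x$ follows from Picard iteration, and the Markov property then follows from uniqueness.)

We also linearize in the usual way: $\psi(X,Z)-\psi(X,Z')=\langle\beta,Z-Z'\rangle$, where $\beta$ is a progressive multiple of $Z-Z'$ bounded by the Lipschitz constant.

The next lemma bounds $Z$ without any differentiability assumption.

**Lemma 4.** *Suppose that, for $t\le T$, the functions $u(t,\cdot)$ are uniformly Lipschitz and satisfy $|u(t,x+G\xi)-u(t,x)|\le M|\xi|$. Suppose that $Y_t=u(t,X_t)$ satisfies $dY=-g\,dt+\langle Z,dW\rangle$, with $g,Z$ square integrable. Then $|Z|\le M$ a.e.*

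*If $u$ does not depend on $t$, then $Z=\zeta(X)$ a.e. for a Borel map $\zeta$, bounded by $M$, that does not depend on the initial point or on $T$.*

*Proof.* For a unit vector $\xi$ and $h>0$, set
$$D_h^\xi f(x)=h^{-1}E[f(X_h^x)\langle\xi,W_h\rangle].$$
Let $X^{x,\epsilon}$ be driven by $W_t+\epsilon t\xi$. By the Cameron–Martin formula, $hD_h^\xi f(x)$ is the derivative of $Ef(X_h^{x,\epsilon})$ at $\epsilon=0$. Gronwall's lemma gives
$$|X_h^{x,\epsilon}-X_h^x-\epsilon hG\xi|\le|\epsilon|\,o(h),$$
where $o(h)$ is deterministic and independent of $x$ and $\epsilon$. Hence $|D_h^\xi u(t,\cdot)|\le M+o(1)$, uniformly in $(t,x)$.

By the Markov property and the Itô isometry,
$$\Big|D_h^\xi u(t+h,\cdot)(X_t)-E\Big[\frac1h\int_t^{t+h}\langle Z_s,\xi\rangle ds\,\Big|\,\mathcal F_t\Big]\Big|^2\le E\Big[\int_t^{t+h}g_s^2ds\,\Big|\,\mathcal F_t\Big].$$
Let $h=1/n\to0$. The right side tends to $0$ a.s. For a.e. $t$, the conditional average on the left tends to $\langle Z_t,\xi\rangle$ in $L^2$, by Lebesgue differentiation. Taking a countable dense set of $\xi$ gives $|Z|\le M$.

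Since $Z$ is bounded, pathwise Lebesgue differentiation and conditional dominated convergence show that the convergence also holds a.s., for a.e. $t$. If $u$ does not depend on $t$, fix an orthonormal basis $(e_i)$. Let $\zeta(x)$ have coordinates $\lim_nD_{1/n}^{e_i}u(x)$ whenever these limits exist and define a vector of norm at most $M$. Otherwise set $\zeta(x)=0$. ∎

## 5. The uniform Lipschitz estimate

Let $\psi_R(x,z)=\psi(x,\Pi_Rz)$, where $\Pi_R$ is the projection onto the ball of radius $R$. This driver is globally Lipschitz in $z$. It satisfies (P2), and (P3) when that is assumed, with the same $L$.

**Proposition 5.** *For the driver $\psi_R$ we have $\operatorname{Lip}(S_T\phi)\le C_*(1+\operatorname{Lip}\phi)$, where $C_*$ does not depend on $T$, $R$ or $\phi$.*

*Proof.* Write $\psi$ for $\psi_R$, and put $m=\operatorname{Lip}\phi$. Until Step 5, assume that $\psi$ is globally Lipschitz in $(x,z)$. This is automatic in cases (II) and (III).

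Fix $T^*<\infty$ and define, with all suprema also taken over $t\le T^*$,
$$\Lambda=\sup\operatorname{Lip}(S_t\phi),\qquad M=\sup_{x,\ \xi\ne0}\frac{|S_t\phi(x+G\xi)-S_t\phi(x)|}{|\xi|},\qquad \Theta=\sup_{|x-y|\le1}|S_t\phi(x)-S_t\phi(y)|.$$
These are finite by (10). By Lemma 4, $|Z|\le M\le\|G\|\Lambda$ for all solutions with horizon at most $T^*$.

In each step we couple two solutions $(X,Y,Z)$ and $(X',Y',Z')$ of (1) and (3), with horizon $T\le T^*$. Put $\rho=X-X'$ and $\Delta=Y-Y'$. By continuity of paths, almost surely for all $t\le T$,
$$|\Delta_t|\le\Lambda|\rho_t|,\qquad|\Delta_t|\le\Theta(1+|\rho_t|),\qquad|\Delta_T|\le m|\rho_T|. \tag{11}$$

**Step 1: independent noises.** We show that, for $\delta\in(0,1]$,
$$\Theta\le\delta\Lambda+C(\delta)(1+m). \tag{12}$$
Let $|x-y|\le1$, and drive the two solutions by independent Wiener processes $W^+$ and $W^-$. By linearization and (P2),
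$$\psi(X,Z)-\psi(X',Z')=\langle\beta,Z-Z'\rangle+\langle\alpha,Z'\rangle+f,$$
where $\beta$ is bounded, $|\alpha|\le L$ and $|f|\le L(1+|\rho|)$. Hence
$$d\Delta=-f\,dt+\langle Z,dW^+-\beta\,dt\rangle-\langle Z',dW^--(\beta-\alpha)dt\rangle.$$
Let $Q$ make the two integrators independent Wiener processes. The drift $\beta$ cancels in the equation for $\rho$. So Lemma 3 applies with $\omega=X'$, $\sigma=\sqrt2$ and $\bar\alpha=L$, whatever the size of $\beta$.

Stopping at $\tau_\delta\wedge T$ and using (11) gives
$$|\Delta_0|\le\delta\Lambda+mE^Q|\rho_T|+LE^Q\int_0^{\tau_\delta}(1+|\rho_t|)\,dt.$$
Now (5) and (6) give (12).

**Step 2: noises that differ in one moving direction.** Assume (C), which holds in cases (I) and (III). We show that, for $\varepsilon\in(0,1]$,
$$M\le C\big(1+m+\varepsilon\Lambda+\Theta/\varepsilon\big). \tag{13}$$
Fix $y$, a unit vector $\xi$ and $s\in(0,\varepsilon)$, and put $x=y+sG\xi$. Take $\xi_t,g_t$ from (C), and set $\xi_t=0$ for $t>1$. Let $B^0$ be a real Brownian motion independent of $W$. Define
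$$\theta_t=\frac{\xi_t}{2C_G},\qquad\Gamma_t=(I-\theta_t\otimes\theta_t)^{1/2},\qquad dW^\pm=\Gamma_t\,dW\pm\theta_t\,dB^0.$$
Both $W^+$ and $W^-$ are cylindrical Wiener processes, and $\|\Gamma_t^{-1}\|\le2$. Moreover,
$$dW^+-dW^-=\xi_t\,dr_t,\qquad r_t=s+B_t^0/C_G.$$
Drive the solution from $x$ by $W^+$ and the solution from $y$ by $W^-$.

For $u\le t\le1$, condition (C) gives $G\xi_t=e^{(t-u)A}G\xi_u+\int_u^te^{(t-u')A}g_{u'}du'$. Integrating against $dr_u$ and using the stochastic Fubini theorem,
$$r_tG\xi_t=se^{tA}G\xi+\int_0^te^{(t-u)A}G\xi_u\,dr_u+\int_0^te^{(t-u)A}r_ug_u\,du.$$
Therefore $\eta_t=\rho_t-r_tG\xi_t$ satisfies
$$\eta_t=\int_0^te^{(t-u)A}\big(F(X_u)-F(X_u')-r_ug_u\big)du.$$
By Gronwall's lemma, $|\eta_t|\le C\int_0^t|r_u|du$ for $t\le1$.

Write $\psi(X,Z)-\psi(X,Z')=\langle\beta,Z-Z'\rangle$. Let $Q$ make $W-\int\Gamma_t^{-1}\beta_t\,dt$ and $B^0$ independent Wiener processes. Then both $W^\pm-\int\beta\,dt$ are $Q$-Wiener processes, and **the law of $r$ is unchanged**. For any stopping time $\tau\le T$,
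$$\Delta_0=E^Q\Big[\Delta_\tau+\int_0^\tau\big(\psi(X_t,Z'_t)-\psi(X'_t,Z'_t)\big)dt\Big]. \tag{14}$$

Let $\tau'$ be the exit time of $r$ from $(0,\varepsilon)$, and take $\tau=\tau'\wedge1\wedge T$. Then
$$E^Q\tau'\le C_G^2s\varepsilon,\qquad Q(r_{\tau'}=\varepsilon)=s/\varepsilon,\qquad E^Qr_\tau=s.$$
It follows that $|\rho|\le C$ on $[0,\tau]$, that $E^Q|\eta_\tau|\le Cs\varepsilon^2$, and that $E^Q|\rho_\tau|\le Cs$.

The event $\mathcal E=\{r_{\tau'}=\varepsilon\}\cup\{\tau'>1\}$ has $Q$-probability at most $Cs/\varepsilon$. Outside $\mathcal E$, either $r_\tau=0$ or $\tau=T$. So (11) gives
$$|\Delta_\tau|\le C\Theta1_{\mathcal E}+\Lambda|\eta_\tau|+m|\rho_\tau|.$$
By (P2), the integrand in (14) is at most $C(1+\Lambda)$ in absolute value. Altogether,
$$|\Delta_0|\le Cs\big(\Theta/\varepsilon+\varepsilon^2\Lambda+m+\varepsilon(1+\Lambda)\big).$$
Subdividing longer segments in the direction $G\xi$ proves (13).

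**Step 3: the feedback coupling.** We show that
$$\Lambda\le C(1+m+M)\quad\text{in cases (I) and (III)}, \tag{15}$$
$$\Lambda\le C(1+m+\Theta)\quad\text{in case (II)}. \tag{16}$$
In case (I), simply $\Lambda\le\|G^{-1}\|M$.

In the other cases, let $|x-y|\le1$ and use the feedback coupling, constructing $(Y',Z')$ over $W'$. Write $\psi(X',Z)-\psi(X',Z')=\langle\beta,Z-Z'\rangle$. Then
$$d\Delta=-\big(\psi(X,Z)-\psi(X',Z)+\langle Z,h\rangle\big)dt+\langle Z-Z',dW-(\beta-h)dt\rangle.$$
Let $Q$ make the last integrator a Wiener process. By (9) and (P3),
$$|\Delta_0|\le C|x-y|\Big(1+m+E^Q\int_0^Te^{-kt}|Z_t|\,dt\Big). \tag{17}$$
Since $|Z|\le M$, this proves (15).

In case (II), constants may depend on $\ell=\sup_R\ell(R)$. Consider two solutions with the same initial point and independent noises. The drift of their difference $\Delta$ is at most $L(1+|\rho|)+\ell(|Z|+|Z'|)$ in absolute value. Its quadratic variation has density $|Z|^2+|Z'|^2$. Itô's formula for $\Delta^2$, together with (5), (11) and Young's inequality, gives
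$$E\int_0^{1\wedge T}|Z_t|^2dt\le C(1+\Theta)^2,$$
uniformly in the initial point and in $T\le T^*$.

By the Markov property, the same bound holds conditionally on $\mathcal F_j$ on each interval $I_j=[j,j+1]\cap[0,T]$. The Girsanov drift $\beta-h$ in (17) is bounded by $\ell+C$. Conditional Cauchy–Schwarz on $I_j$ therefore gives $E^Q\int_{I_j}|Z_t|dt\le C(1+\Theta)$. Summing in (17) proves (16).

**Step 4: closing the estimates.** In cases (I) and (III), insert (13) into (15) and fix $\varepsilon$ small. This gives $\Lambda\le C(1+m+\Theta)$, as in case (II). Now insert (12) and fix $\delta$ small. We obtain $\Lambda\le C_*(1+m)$.

No constant depended on $T^*$ or $R$. In cases (I) and (III), the constants depended on the driver only through $L$.

**Step 5: measurable drivers in case (I).** Put
$$\psi^\flat(x,z)=\inf_y\{\psi_R(y,z)+L|x-y|\}.$$
This function is $L$-Lipschitz in $x$ and $\ell(R)$-Lipschitz in $z$.

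Let $\mathcal C$ be the set of $2\ell(R)$-Lipschitz functions $g:\Xi\to\mathbb R$ with $0\le g(z)\le L(1+|z|\wedge R)$. It is convex, and it is compact and metrizable for pointwise convergence. By (P2), $x\mapsto(\psi_R-\psi^\flat)(x,\cdot)$ is a Borel map into $\mathcal C$.

Fix $x,y,T$, and let $\mu$ be the sum of the expected occupation measures of $X^x$ and $X^y$ on $[0,T]$. Approximate the Borel map within $1/n$, in the metric of $\mathcal C$, by a map taking finitely many values $g_i\in\mathcal C$ on a Borel partition $(B_i)$. Choose compact sets $K_i\subset B_i$ with $\mu(H\setminus\bigcup K_i)\le2^{-n}$. Choose Lipschitz functions $\chi_i:H\to[0,1]$ with disjoint supports and $\chi_i=1$ on $K_i$. Set
$$\psi^n(\cdot,z)=\psi^\flat(\cdot,z)+\sum_i\chi_i(\cdot)g_i(z).$$

Each $\psi^n$ is globally Lipschitz, is $3\ell(R)$-Lipschitz in $z$, and satisfies (P2) with the same $L$. So Steps 1–4 apply to it with the same $C_*$. The differences $\psi^n-\psi_R$ are uniformly bounded. By Borel–Cantelli, at $\mu$-a.e. point of $H$ they tend to zero for all $z$. By (10), the values at $x$ and $y$ converge, and the Lipschitz bound passes to the limit. ∎

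**Proof of Theorem 1(a).** Choose $R>\|G\|C_*(1+\operatorname{Lip}\phi)$. By Proposition 5 and Lemma 4, the solution for $\psi_R$ has $|Z|<R$, so it solves (3). Any two solutions with bounded $Z$ solve a common truncated equation, and hence coincide. The Markov and semigroup properties are inherited from the truncated equations. ∎

## 6. Loss of memory of the terminal condition

**Proposition 6.** *Let $\operatorname{Lip}\phi^i\le m$ for $i=1,2$, and put $w_T=S_T\phi^1-S_T\phi^2$. Then*
$$|w_T(x)-w_T(y)|\le C(1+|x|+|y|)\,\mathcal R(T),$$
*with $\mathcal R$ as in Theorem 1(d). The constants depend on $\phi^1,\phi^2$ only through $m$.*

*Proof.* By Theorem 1(a), the functions $w_T$ are uniformly Lipschitz. All the processes $Z$ involved lie in a fixed ball, on which $\psi$ is $\ell$-Lipschitz in $z$.

Fix $T,n\ge0$ and $x,y\in H$, and take the feedback coupling. Let $(Y^i,Z^i)$ and $(Y'^i,Z'^i)$ solve (3), with horizon $T+n$ and terminal function $\phi^i$, over $(X,W)$ and $(X',W')$ respectively. Let $\beta$ linearize $\psi(X,Z^1)-\psi(X,Z^2)$, and let $\beta'$ linearize $\psi(X',Z'^1)-\psi(X',Z'^2)$.

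Let $Q$ and $Q'$ be the Girsanov measures on $\mathcal F_n$ under which $W-\int\beta\,dt$ and $W'-\int\beta'dt$, respectively, are Wiener processes. Then
$$w_{T+n}(x)=E^Qw_T(X_n),\qquad w_{T+n}(y)=E^{Q'}w_T(X_n'). \tag{18}$$
Their relative entropy is
$$\operatorname{Ent}(Q|Q')=\tfrac12E^Q\int_0^n|\beta_t-\beta_t'+h_t|^2dt. \tag{19}$$
We use two standard inequalities, the first due to Bretagnolle and Huber:
$$(Q\wedge Q')(\Omega)\ge\tfrac12e^{-\operatorname{Ent}(Q|Q')},\qquad\int\big(\sqrt{dQ}-\sqrt{dQ'}\big)^2\le\operatorname{Ent}(Q|Q'). \tag{20}$$

**A contraction step.** Let $n\ge n_0:=\max(1,k^{-1}\log2)$ and put $\Sigma=V(x)+V(y)$. By (8), there is $C_0\ge1$, independent of $n,T,x,y$, such that
$$E^QV(X_n)+E^{Q'}V(X_n')\le\Sigma/2+2C_0.$$
Given $p\in(0,1/2]$, put $\varepsilon=p/(2C_0)$ and
$$N(f)=\sup_{x,y}\frac{|f(x)-f(y)|}{2+\varepsilon V(x)+\varepsilon V(y)}.$$
Suppose that, whenever $\Sigma\le8C_0$, there is a measure $\pi\le Q\wedge Q'$ of mass $p$ with $\int|w_T(X_n)-w_T(X_n')|\,d\pi\le D$. We claim that
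$$N(w_{T+n})\le(1-p/4)N(w_T)+D. \tag{21}$$

Write $N=N(w_T)$. The constant $c=\sup\{w_T-N(1+\varepsilon V)\}$ satisfies $|w_T-c|\le N(1+\varepsilon V)$. If $\Sigma\le8C_0$, split off $\pi$ from both measures in (18). This gives
$$|w_{T+n}(x)-w_{T+n}(y)|\le D+N\big(2-2p+\varepsilon\Sigma/2+2\varepsilon C_0\big)\le D+(1-p/2)N(2+\varepsilon\Sigma).$$
If $\Sigma>8C_0$, then $\varepsilon\Sigma>4p$, and (18) gives directly
$$|w_{T+n}(x)-w_{T+n}(y)|\le N\big(2+\tfrac34\varepsilon\Sigma\big)\le(1-p/4)N(2+\varepsilon\Sigma).$$
This proves (21). The uniform Lipschitz bound also gives $N(w_t)\le C/p$ for all $t$.

**The polynomial rate.** If $\Sigma\le8C_0$, then (9) and (19) give $\operatorname{Ent}(Q|Q')\le bn$ for a constant $b>0$. By (20), we may take $p=\frac12e^{-bn}$ and let $\pi$ be a multiple of $Q\wedge Q'$. By (9), we may take $D=Cpe^{-kn}$. Iterating (21),
$$N(w_T)\le Cp^{-1}(1-p/4)^{\lfloor T/n\rfloor}+Ce^{-kn}.$$
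For large $T$, choose $n=(\log T)/(2b)$, so that $p=\frac12T^{-1/2}$. The first term decays faster than every power of $T$, and the second is $CT^{-k/(2b)}$. Since $\varepsilon\le1$, the claim follows. For bounded $T$ it follows from the Lipschitz bound.

**The exponential rate in case (I).** Replace the feedback coupling by
$$X_t'=X_t+(1-t)^+e^{tA}(y-x),\qquad h_t=G^{-1}\big(F(X_t)-F(X_t')-1_{t<1}e^{tA}(y-x)\big).$$
Again $X'$ solves (1) with noise $W'=W+\int h\,dt$, and $|h|\le C|x-y|$. For $n=n_0$ we have $X_n=X_n'$. So (21) holds with a fixed $p$ and $D=0$.

**The exponential rate under (H).** Choose
$$\beta=\int_0^1\nabla_z\psi\big(X,Z^2+s(Z^1-Z^2)\big)ds,$$
and choose $\beta'$ likewise. Let $|x-y|\le8C_0$.

By (9), the difference $\Delta^i=Y^i-Y'^i$ satisfies $|\Delta_t^i|\le Ce^{-kt}|x-y|$. Under $Q$, its martingale integrand is $Z^i-Z'^i$. By (P3), its drift is at most $C(e^{-kt}|x-y|+|Z^i-Z'^i|)$ in absolute value. Itô's formula for $(\Delta^i)^2$ on $I_j=[j,j+1]\cap[0,n]$ gives
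$$E^Q\int_{I_j}|Z_t^i-Z_t'^i|^2dt\le Ce^{-2kj}|x-y|^2.$$
By (H),
$$|\beta-\beta'|\le C\big(|X-X'|+|Z^1-Z'^1|+|Z^2-Z'^2|\big)^\gamma.$$
Applying Jensen's inequality on each $I_j$ and summing, we obtain
$$\operatorname{Ent}(Q|Q')\le C|x-y|^{2\gamma},\quad\text{uniformly in }n. \tag{22}$$
So $p$ can now be fixed independently of $n$.

Define
$$[f]=\sup_{0<|x-y|\le1}\frac{|f(x)-f(y)|}{|x-y|^\gamma(1+V(x))}.$$
For $n$ large, (9) gives $|X_n-X_n'|\le1$. Together with (8), this yields
$$E^Q|w_T(X_n)-w_T(X_n')|\le Ce^{-\gamma kn}[w_T]\,|x-y|^\gamma(1+V(x)).$$
Cauchy–Schwarz, the second inequality in (20), and (8), (9), (22) give
$$\big|(E^Q-E^{Q'})(w_T(X_n')-c)\big|\le CN(w_T)|x-y|^\gamma(1+V(x)).$$
Insert these bounds into (21) and (18). With $C'$ independent of $n$ and $T$, we get
$$N(w_{T+n})\le(1-p/4)N(w_T)+C'e^{-\gamma kn}[w_T],$$
$$[w_{T+n}]\le C'N(w_T)+C'e^{-\gamma kn}[w_T].$$
For a sufficiently large fixed $n$, the quantity $N(w_T)+\frac p{8C'}[w_T]$ therefore contracts by the factor $1-p/8$ when $T$ increases by $n$. It is bounded for $T\le n$, so it decays exponentially. ∎

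## 7. Proof of Theorem 1(b)–(d)

**Existence.** Let $u_T=S_T0$, which is $C_*$-Lipschitz. Apply Proposition 6 to $\phi^1=u_s$ and $\phi^2=0$. The estimate is uniform in $s$, so $u_T(x)-u_T(0)$ is Cauchy as $T\to\infty$. Its limit $v$ is $C_*$-Lipschitz, and $v(0)=0$.

The map $S_s$ commutes with the addition of constants. By (10), applied with a fixed truncation,
$$S_sv(x)=\lim_{T\to\infty}\big(u_{T+s}(x)-u_T(0)\big)=v(x)+S_sv(0).$$
Hence $s\mapsto S_sv(0)$ is additive. It is bounded on $[0,1]$, so it equals $\lambda s$ for some $\lambda$.

The solution of (3) with terminal function $v$ is thus $Y_t=v(X_t)+\lambda(T-t)$. This says that $v(X)$ solves (2) on $[0,T]$. By Lemma 4, $Z=\zeta(X)$, where $|\zeta|\le\|G\|C_*$ and $\zeta$ does not depend on $x$ or $T$. This proves (b).

**Uniqueness.** Fix $x$ and put $w=\tilde v-v$. By hypothesis, we can linearize with a process $\beta$ that is bounded on $[0,\infty)$:
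$$d\,w(X_t)=(\tilde\lambda-\lambda)dt+\langle\tilde Z_t^x-\zeta(X_t),dW_t-\beta_tdt\rangle.$$
Let $Q_T$ be the corresponding Girsanov measure for $[0,T]$. Since $w$ has polynomial growth, the stochastic integral has an integrable supremum on $[0,T]$, and so it is a $Q_T$-martingale. Hence
$$(\tilde\lambda-\lambda)T=E^{Q_T}w(X_T)-w(x).$$
By (8), the right side is bounded in $T$. Therefore $\tilde\lambda=\lambda$.

Let $\tau$ be the first time that $V(X_t)\le\delta$. By (6), $Q_T(\tau>T)\le C_{x,\delta}/T$. Optional stopping, Cauchy–Schwarz and (8) give
$$|w(x)-w(x_*)|\le\sup_{V(y)\le\delta}|w(y)-w(x_*)|+C_{x,\delta}T^{-1/2}.$$
Let $T\to\infty$ and then $\delta\to0$. It follows that $w$ is constant. The quadratic variation of $w(X)$ then vanishes, so $\tilde Z^x=\zeta(X^x)$ a.e. This proves (c).

**Convergence.** Take $\phi^1=\phi$ and $\phi^2=v$, so that $w_T=S_T\phi-v-\lambda T$. By (18), Proposition 6 and (8),
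$$|w_{T+n}(0)-w_T(0)|\le E^Q|w_T(X_n^0)-w_T(0)|\le C\mathcal R(T)$$
for every $n\ge0$. So $w_T(0)$ converges to some $c_\phi$ at rate $\mathcal R$. A final application of Proposition 6 proves (d). ∎

## 8. Proof of Theorem 2

### (a) No superpolynomial rate

The state will store the past of the noise, and the driver will reinforce long averages of that past.

**Construction.** Let $H_0=L^2((0,\infty),e^{-2s}ds)$, and let $U_t$ be the right shift, so that $|U_tx|=e^{-t}|x|$. Put $g=1_{(0,1)}$. Define
$$H=\Big\{x=(x_j)_{j\ge1}:x_j\in H_0,\ |x|^2=\sum_j4^{-j}|x_j|^2<\infty\Big\},\qquad\Xi=\ell^2,$$
$$e^{tA}x=(U_tx_j)_j,\qquad G\xi=(\xi_jg)_j,\qquad F=0.$$
The operator $G$ is Hilbert–Schmidt, and (A), (D) and (S) hold with $K=0$.

Let $\chi(s)=\max(-1,\min(s,1))$. For increasing integers $n_j\ge2j$, to be chosen below, put
$$l_j=2^{-j},\qquad\delta_j=e^{-2n_j},\qquad r_j=2n_j\delta_j,\qquad m_j(x)=\int_0^{n_j}x_j(s)\,ds,$$
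$$\phi(x)=\sum_j\delta_j\chi(m_j(x)),\qquad\psi(x,z)=\sum_jl_j\chi(m_j(x))\,r_j\chi(z_j/r_j).$$
Since $\|m_j\|\le2^je^{n_j}$ and $\sum l_j^2\le1$, both functions are bounded and Lipschitz. So we are in case (II). Since $\psi(x,0)=0$, we have $v=0$ and $\lambda=0$.

**Reduction to one block.** Fix $j$ and drop the index. On $H_0$, consider the BSDE with the linear driver $l\chi(m(x))z$ and terminal function $\delta\chi(m(x))$. Its value is
$$u(T,x)=\delta E^{Q^x}\chi(m(X_T^x)),$$
where $\hat W=W-\int l\chi(m(X_t^x))dt$ is a Brownian motion under $Q^x$.

For $y\in H_0$, we have $m(X_t^{x+y})-m(X_t^x)=m(U_ty)$, which vanishes for $t\ge n$. Girsanov's theorem and Pinsker's inequality give
$$|u(T,x+y)-u(T,x)|\le\delta(1+\sqrt n)\sup_t|m(U_ty)|.$$
In particular, $u(T,\cdot)$ is Lipschitz uniformly in $T$. Also,
$$\kappa(t):=m(U_tg)=\int_{n-1}^n1_{t\le q}\,dq\in[0,1].$$
Lemma 4 therefore gives $|Z|\le\delta(1+\sqrt n)\le r$. So the clipping of $z_j$ in $\psi$ is inactive, and summing the block equations gives
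$$S_T\phi(x)=\sum_ju_j(T,x_j).$$
By symmetry, $u_j(T,0)=0$. Hence $c_\phi=0$.

**Persistence of the initial state.** Start block $j$ at $l\int_0^\infty U_sg\,ds$ and all other blocks at $0$. This defines a point $x^{(j)}$ with $|x^{(j)}|\le1$. In block $j$,
$$m(X_t)=l\int_t^\infty\kappa(s)\,ds+l\int_0^t\kappa(t-s)\chi(m(X_s))\,ds+J_t,$$
where
$$J_t=\int_{n-1}^n\big(\hat W_t-\hat W_{(t-q)^+}\big)dq.$$
Take $n$ with $l(n-1)>2$. As long as $m(X)$ has stayed above $1$, it equals $l(n-\frac12)+J_t$. So on the event $\{\sup_{t\le T}|J_t|\le ln/2\}$, it stays above $1$ throughout $[0,T]$.

Every subinterval of $[0,T]$ of length at most $n$ lies in some $[in,(i+2)n]$ with $0\le i\le T/n$. The complement of this event therefore has probability at most
$$(T+1)\,Q^x\Big(\sup_{t\le2n}|\hat W_t|>ln/4\Big)\le2(T+1)e^{-l^2n/64}.$$
For $T_j=\exp(l_j^2n_j/100)$ and $n_j$ large, this is at most $1/4$. Then
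$$S_{T_j}\phi(x^{(j)})\ge\delta_j/2=\tfrac12T_j^{-200\cdot4^j}.$$
Since $\mathcal R$ decays faster than every power, we can choose $n_j$ so large that $T_j\ge j$ and the right side exceeds $j\mathcal R(T_j)$. ∎

### (b) Superlinear dependence on $z$ in (P2)

Take $dX=-X\,dt+dW$ on $\mathbb R$ and $\psi(x,z)=\chi(x)(c+|z|^q)$. Choose $c$ so large that
$$4|p|\le c+|p|^q\ \text{ for all }p,\qquad\int_{\mathbb R}\frac{dp}{c+|p|^q}<1.$$
Suppose that $(v,\zeta,\lambda)$ is as in Theorem 1(b). Then $f=\lambda-\psi(\cdot,\zeta(\cdot))$ is bounded.

Let $v_0\in W^{2,\infty}_{\rm loc}$ solve $\frac12v_0''-xv_0'=f$. By Itô's formula, $(v-v_0)(X^x)$ is a local martingale for every $x$. So $v-v_0$ is an affine function of the scale function of $X$. Hence $v\in W^{2,\infty}_{\rm loc}$ and $\zeta=v'$ a.e. The function $p=v'$ is locally Lipschitz and satisfies
$$\tfrac12p'=xp+\lambda-\chi(x)(c+|p|^q)\quad\text{a.e.}$$
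If $\lambda\le0$, then $p'\le-(c+|p|^q)$ on $[1,2]$. If $\lambda\ge0$, then $p'\ge c+|p|^q$ on $[-2,-1]$. In either case, integration gives $\int_{\mathbb R}dp/(c+|p|^q)\ge1$, a contradiction. ∎

## 9. Applications

**A heat equation with finitely many localized noises.** On $H=L^2(0,1)$, with Dirichlet boundary conditions, consider
$$dX=(\partial_s^2X+f(X))\,dt+\sum_{i=1}^Ng_i\,dW^i.$$
Here $f:\mathbb R\to\mathbb R$ is bounded and Lipschitz. Each $g_i\ge0$ is smooth, has integral $1$, and has compact support in $I_i=((i-1)/N,i/N)$. The supports may be arbitrarily small. Conditions (A), (D) and (C) hold.

For $\rho\in H_0^1(0,1)$, the number $\langle\rho,g_i\rangle$ is a value of $\rho$ on $I_i$. Hence
$$\int_{I_i}\rho^2\le\frac2N\langle\rho,g_i\rangle^2+\frac2{N^2}\int_{I_i}|\rho'|^2.$$
Summing gives $|\rho'|^2+N|G^*\rho|^2\ge N^2|\rho|^2/2$. So (S) holds with $K=NG^*$ as soon as $N^2>2\operatorname{Lip}f$.

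Theorem 1 then applies to every driver satisfying (P1)–(P3), and the number of noises does not depend on the driver. The corresponding example in [5] requires nondegenerate space-time white noise.

For the next two applications, assume (A), (D), (S) and (C), and let $f:H\to\mathbb R$ be Lipschitz.

**Ergodic control with an unbounded control set.** Let $q>1$, with conjugate exponent $q'$. Consider the control drift $Gu_t$ and the running cost $f(x)+|u|^q/q$, in the weak formulation of [5]. The Hamiltonian is $\psi(x,z)=f(x)-|z|^{q'}/q'$. For any bounded progressive control $u$, equation (2) gives
$$\lambda T\le E^u\Big[v(X_T)-v(x)+\int_0^T\big(f(X_t)+|u_t|^q/q\big)dt\Big].$$
Equality holds for the bounded feedback $u=-|\zeta(X)|^{q'-2}\zeta(X)$, taken to be $0$ where $\zeta(X)=0$. By (8), $\lambda$ is the minimal ergodic cost over all bounded controls, and this feedback attains it.

**Feynman–Kac asymptotics without a smallness condition.** Take $\psi(x,z)=f(x)+|z|^2/2$. Since $Z$ is bounded, $\exp(Y_t+\int_0^tf(X_s)ds)$ is a martingale. Condition (H) holds, so for every Lipschitz $\phi$,
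$$\log E\exp\Big(\phi(X_T^x)+\int_0^Tf(X_t^x)\,dt\Big)=\lambda T+v(x)+c_\phi+O\big((1+|x|)e^{-aT}\big).$$
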